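# A short proof of the bounds for tentacular Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquotto and Wiśniewska established $L^\infty$ bounds for the Rabinowitz Floer trajectories of a class of Hamiltonians on $\mathbb R^{2n}$ whose zero level may be non-compact. We give a short proof of their theorem, based on an inequality between the action and its gradient for loops far from the origin. The proof uses only first derivatives of the Hamiltonian. It also shows that their assumption on periodic orbits holds automatically.

**Contents.** 1. Introduction. 2. The setting. 3. Bounds on the action. 4. Distant loops and $L^2$ bounds. 5. Maximum principle. Appendix A. Weaker readings of the conditions.

## 1. Introduction

Periodic orbits on an energy level $\Sigma=H^{-1}(0)$ are critical points of Rabinowitz's functional [R]
$$\mathcal A^H(v,\eta)=\int_{S^1}v^*\lambda-\eta\int_{S^1}H(v)\,dt .$$
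To build a homology from this functional, one must confine its gradient flow lines to a compact set. For compact $\Sigma$, this was done by Cieliebak and Frauenfelder [CF] for Hamiltonians that are constant at infinity, and by Abbondandolo and Schwarz [AS] for radial ones. If $\Sigma$ is non-compact, the constant loops form an unbounded critical manifold, and a flow line might drift along it at little cost in energy.

Pasquotto and Wiśniewska [PW, Theorem 1] ruled this out for a class of Hamiltonians on $\mathbb R^{2n}$. They locate the almost critical points and construct a uniform tubular neighborhood of $\Sigma$. They control the drift inside it through the Hessian of $\mathcal A^H$, an idea they credit to Abbondandolo, and count how often a flow line enters and leaves it. Finally they apply Aleksandrov's maximum principle, with a source term estimated through third derivatives of $H$. Their theorem underlies the homology defined in [PVW] and computed in [FMW]. Bounds for chords of other non-compact systems were later obtained in [CFMW] and [W].

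We reprove the theorem without any geometry of $\Sigma$. The new ingredient is Lemma 4.1: in a bounded action window,
$$|\mathcal A^H(v,\eta)|\le C\,\|\nabla\mathcal A^H(v,\eta)\|^2\qquad\text{whenever }\|v\|_{L^2}\text{ is large.}$$
It follows that the part of a flow line lying far from the origin has bounded length, however often the flow line goes there. The mean value inequality for subharmonic functions then turns the resulting $L^2$ bound into an $L^\infty$ bound. These two steps replace Sections 4–7 and both appendices of [PW].

The remaining ideas are known. Our bound on $\eta$ is the argument of [CF], in the form with two Liouville vector fields given in [PW, Section 3]; we include its proof. Deducing finite length from a gradient inequality is Łojasiewicz's method [Ł]. It is used near compact Morse–Bott manifolds in [AH, Section 3], for example. For Hamiltonian vector fields of linear growth, $L^\infty$ bounds are derived from $L^2$ bounds in [AK, Section 3] and [M]. We do this by subtracting a Cauchy transform, a classical device from the theory of generalized analytic functions [V].

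We take the hypotheses of [PW] in the sense in which they are used there, as specified in Section 2.2. The appendix discusses two weaker readings, which the argument of [PW] does not cover.

## 2. The setting

### 2.1. Moduli spaces of Floer trajectories

Identify $\mathbb R^{2n}$ with $\mathbb C^n$, and set $\omega(\xi,\zeta)=\langle i\xi,\zeta\rangle$ and $\lambda=\frac12\omega(x,dx)$. Put $X_H=i\nabla H$, so that $dH=\omega(\cdot,X_H)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$ norm on $S^1=\mathbb R/\mathbb Z$. To a Hamiltonian $H$ and a pair $(v,\eta)\in C^\infty(S^1,\mathbb R^{2n})\times\mathbb R$ we attach
$$A=\mathcal A^H(v,\eta),\qquad \rho=\|v\|,\qquad w=\partial_tv-\eta X_H(v),\qquad m=\int_{S^1}H(v)\,dt,\qquad g=\sqrt{\|w\|^2+m^2}.$$
Then $d\mathcal A^H(\xi,\sigma)=\int\omega(\xi,w)\,dt-\sigma m$, so $g$ is the norm of the $L^2$ gradient.

A *homotopy* $\Gamma$ is a smooth family of Hamiltonians $H_s$ and $\omega$-compatible almost complex structures $J=J_{s,t}(x,\eta)$ that is independent of $s$ for $s\le0$ and for $s\ge1$. We assume that
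$$\delta=\sup|\partial_sH_s|\qquad\text{and}\qquad \kappa=\sup\|J\|_{\mathrm{op}}\ge1$$
are finite. The matrix $-iJ$ is symmetric and positive definite, and its inverse $-Ji$ has norm at most $\kappa$. Hence
$$\omega(\xi,J\xi)\ge|\xi|^2/\kappa. \tag{2.1}$$

A *Floer trajectory* is a smooth solution $u(s)=(v(s,\cdot),\eta(s))$ of
$$\partial_sv=-Jw,\qquad \partial_s\eta=-m, \tag{2.2}$$
with $w,m$ computed for $H_s$, that converges as $s\to\pm\infty$ to critical points $u_\pm=(v_\pm,\eta_\pm)$. Convergence in $W^{1,2}\times\mathbb R$ is enough for us. In particular each single trajectory is bounded, and the problem is to bound them uniformly. The moduli space $\mathscr M^\Gamma(\Lambda_0,\Lambda_1)$ consists of the trajectories with $u_-\in\Lambda_0$ and $u_+\in\Lambda_1$.

### 2.2. Conditions on the Hamiltonians

A vector field $X$ on an open set is called *Liouville* if $\iota_X\omega-\lambda$ is exact there. On all of $\mathbb R^{2n}$, this just means $d\iota_X\omega=\omega$. This is the notion used in [PW, (3.1)]; the sequel [PVW] accordingly speaks of restricted contact type.

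Following [PW], a Hamiltonian $\mathsf H$ is *admissible* if the following hold for some positive constants.

- **(H1)** There is a Liouville field $X^\dagger$ on $\mathbb R^{2n}$ with $|X^\dagger|\le c_1(1+|x|)$ and $d\mathsf H(X^\dagger)\ge c_2|x|^2-c_3$.
- **(H2)** $\mathsf H$ grows at most quadratically, and $\|D^3\mathsf H(x)\|\,|x|\le L$.
- **(H3)** There is a Liouville field $X^\ddagger$ on $\{|\mathsf H|<\nu_0\}$ with $|X^\ddagger|\le c_4(1+|x|)$ and $d\mathsf H(X^\ddagger)\ge c_5$.

We need less than this. Given $M\ge1\ge c>0$ and $\nu>0$, let $\mathscr H=\mathscr H(M,c,\nu)$ be the set of smooth $H$ that admit Liouville fields $X^\dagger$ on $\mathbb R^{2n}$ and $X^\ddagger$ on $\{|H|<\nu\}$ such that

- **(A1)** $|X^\dagger|\le M(1+|x|)$ and $dH(X^\dagger)\ge c|x|^2-M$;
- **(A2)** $|\nabla H|\le M(1+|x|)$;
- **(A3)** $|X^\ddagger|\le M(1+|x|)$ and $dH(X^\ddagger)\ge c$.

**Lemma 2.1.** *If $\mathsf H$ is admissible, then a single class $\mathscr H$ contains $\mathsf H+h$ for all smooth $h$ with*
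$$|h|\le\nu_0/2,\qquad (1+|x|)\,|\nabla h|\le c_5/(2c_4). \tag{2.3}$$

*Proof.* For $|x|\geq 1$ and $|\xi|=|x|/2$, Taylor's formula and (H2) give
$$2\,d\mathsf H_x(\xi)=\mathsf H(x+\xi)-\mathsf H(x-\xi)+O(|x|^2)=O(|x|^2).$$
So $\nabla\mathsf H$ grows at most linearly, and (A2) follows. Keep the fields $X^\dagger,X^\ddagger$ of $\mathsf H$. By (2.3), $|dh(X^\dagger)|\le c_1c_5/(2c_4)$ and $|dh(X^\ddagger)|\le c_5/2$, and $|\mathsf H+h|<\nu_0/2$ implies $|\mathsf H|<\nu_0$. Take $\nu=\nu_0/2$, $c=\min\{1,c_2,c_5/2\}$ and $M$ large. ∎

### 2.3. Main theorem and outline of the proof

**Theorem 1.** *For each class $\mathscr H(M,c,\nu)$ there are constants $\tilde c,\varepsilon_0>0$ with the following property. Let $\Gamma$ be a homotopy with $H_s\in\mathscr H$ for all $s$, with $J=i$ on $\{|x|>r\}$ for some $r\ge1$, and with*
$$\Big(\tilde c+\frac{\kappa}{\varepsilon_0}\Big)\,\delta\le\frac12 . \tag{2.4}$$
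*Let $a,b\in\mathbb R$ and $k\ge0$. Consider the Floer trajectories with*
$$\mathcal A^{H_0}(u_-)\ge a,\qquad \mathcal A^{H_1}(u_+)\le b,\qquad\text{and}\qquad \big(\,\mathcal A^{H_0}(u_-)\ne0\ \text{ or }\ \|v_-\|\le k\,\big).$$
*All of them take values in one compact subset of $\mathbb R^{2n}\times\mathbb R$, which depends only on $M,c,\nu,\kappa,r,a,b,k$.*

This contains [PW, Theorem 1], as we now check.

- There $H_s=\mathsf H+h_s$, where $h_s$ is supported in a compact set $K$ and $\|h_s\|_{C^3}<\frac12\min\{\nu_0,\ c_5/(c_4(1+\max_K|x|))\}$. This implies (2.3).
- There $J$ is standard outside a precompact subset of $\mathbb R^{2n}$, and $(\tilde c+\kappa^{3/2}/\varepsilon_0)\delta<\frac18$. This implies (2.4).
- There $\Lambda_0$ has action at least $a$ and $\Lambda_1$ has action at most $b$. Each point of $\Lambda_0$ either has nonzero action or is a constant loop in a given compact set $N$. So any $k$ with $N\subseteq\{|x|\le k\}$ will do.

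Two further assumptions of [PW] are not needed. One is that $J$ be standard for small $|\eta|$. The other is property (PO), which confines the periodic orbits in each action window to a compact set.

We bound $\eta$, the action and the energy in Section 3, the $L^2$ norm of $v$ in Section 4, and $v$ itself in Section 5.

## 3. Bounds on the action

In this section we control $\eta$, first at almost critical points and then along trajectories. Let $X$ be a Liouville field defined along a loop $v$. Then
$$A+\eta m=\int v^*\lambda=\int\omega(X,\partial_tv)\,dt=\int\omega(X,w)\,dt+\eta\int dH(X)\,dt .$$
For $X=X^\dagger$ or $X=X^\ddagger$ we have $\|X(v)\|\le M(1+\rho)$, and therefore
$$|\eta|\Big(\int dH(X)\,dt-g\Big)\le|A|+M(1+\rho)\,g. \tag{3.1}$$
Set
$$\rho_0=\sqrt{\frac{2(M+1)}{c}},\qquad \tilde c=\frac{2M(1+\rho_0)}{c},\qquad \varepsilon_0=\min\Big\{\frac c2,\ \frac{\nu}{2+M(1+\rho_0)}\Big\}.$$
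Note that $\rho_0\ge1\ge\varepsilon_0$.

**Lemma 3.1.** *Let $H\in\mathscr H$ and $g\le\varepsilon_0$. Then $|\eta|\le\tilde c\,(|A|+1)$. If also $\rho\ge\rho_0$, then*
$$|\eta|\,\rho\le\tilde c\,\big(|A|/\rho+g\big). \tag{3.2}$$

*Proof.* Suppose $\rho\ge\rho_0$. By (A1), $\int dH(X^\dagger)\,dt-g\ge c\rho^2-M-1\ge c\rho^2/2$. So (3.1) gives $|\eta|\rho^2\le\frac2c(|A|+2M\rho g)$. This yields (3.2), which implies the first claim.

Suppose $\rho\le\rho_0$. The function $H(v(t))$ takes the value $m$ somewhere, and its derivative is $dH(w)$. By (A2), for all $t$,
$$|H(v(t))|\le|m|+\|\nabla H(v)\|\,\|w\|\le\big(1+M(1+\rho_0)\big)\,g<\nu .$$
So $X^\ddagger$ is defined along $v$. Now (3.1) and (A3) give $\frac c2|\eta|\le|A|+M(1+\rho_0)$. ∎

From now on $u$ is a trajectory as in Theorem 1, and $A,\rho,g$ are regarded as functions of $s$. By (2.1) and (2.2),
$$A'=\int\omega(w,Jw)\,dt+m^2-\eta\int\partial_sH_s(v)\,dt\ \ge\ \frac{g^2}{\kappa}-\delta\,|\eta|\,\mathbf 1_{[0,1]}(s). \tag{3.3}$$
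Put $\ell=\max\{|a|,|b|\}$ and $\beta=\tilde c+\kappa/\varepsilon_0$.

**Proposition 3.2.** *Along $u$ we have*
$$|\eta|\le\mathfrak y:=2\beta(2\ell+1),\qquad |A|\le\mathfrak a:=3\ell+1,\qquad \int_{\mathbb R}g^2\,ds\le\mathfrak e:=\kappa(4\ell+1).$$

*Proof.* Let $T=\sup|\eta|<\infty$. Integrating (3.3) over $(-\infty,s]$, over $[s,\infty)$ and over $\mathbb R$ gives
$$|A(s)|\le\ell+\delta T,\qquad \int_{\mathbb R}g^2\,ds\le\kappa(2\ell+\delta T). \tag{3.4}$$
Given $s$, let $s_0\le s$ be the last time at which $g\le\varepsilon_0$. It exists because $g$ is continuous and square integrable. On $(s_0,s)$ we have $|\eta'|\le g\le g^2/\varepsilon_0$. Lemma 3.1 at $s_0$ then gives
$$|\eta(s)|\le\tilde c\,(\ell+\delta T+1)+\frac\kappa{\varepsilon_0}(2\ell+\delta T)\le\beta(2\ell+1)+\beta\delta T .$$
Since $\beta\delta\le\frac12$, we get $T\le\mathfrak y$ and $\delta T\le2\ell+1$. Substitute this in (3.4). ∎

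## 4. Distant loops and $L^2$ bounds

We now show that $u$ cannot travel far. By (3.2), a distant loop with small gradient has such a small multiplier that the loop is short. The area it encloses is quadratic in its length, so its action is smaller still. To make this precise, set
$$C_0=(1+2M\tilde c)^2+\tilde c,\qquad R=\max\big\{\rho_0,\ 2\sqrt{C_0\mathfrak a}\big\},\qquad C_1=\max\big\{2\sqrt{C_0},\ \sqrt{\mathfrak a}/\varepsilon_0\big\}.$$

**Lemma 4.1.** *Let $H\in\mathscr H$. Every pair $(v,\eta)$ with $|A|\le\mathfrak a$ and $\rho\ge R$ satisfies*
$$\sqrt{|A|}\le C_1\,g .$$

*Proof.* This is clear if $g>\varepsilon_0$. Otherwise put $q=|A|/\rho+g$. By (3.2), $|\eta|\le|\eta|\rho\le\tilde cq$. By (A2),
$$\|\partial_tv\|\le g+2M|\eta|\rho\le(1+2M\tilde c)\,q .$$
Since $|v(t)-v(0)|\le\|\partial_tv\|$, we have
$$\Big|\int v^*\lambda\Big|=\frac12\Big|\int\omega\big(v-v(0),\partial_tv\big)\,dt\Big|\le\|\partial_tv\|^2 .$$
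Consequently
$$|A|\le\|\partial_tv\|^2+|\eta|\,g\le C_0q^2\le\frac{2C_0\mathfrak a}{R^2}\,|A|+2C_0g^2\le\frac{|A|}2+2C_0g^2 .$$
Thus $|A|\le4C_0g^2$. ∎

**Proposition 4.2.** *For all $s$,*
$$\rho(s)\le\mathfrak v:=R+k+\kappa\big(\sqrt{\mathfrak e}+8\kappa C_1\sqrt{\mathfrak a}\big).$$

*Proof.* Let $F=\{s:\rho(s)\ge R\}$, and let $I$ be either $(-\infty,0]$ or $[1,\infty)$. On $I$ we have $A'\ge g^2/\kappa$ by (3.3). Hence $A$ is nondecreasing on $I$, and its zeros there form an interval, possibly empty, in whose interior $g=0$. At points of $F\cap I$ where $A\ne0$, Lemma 4.1 gives
$$g\le\frac{C_1g^2}{\sqrt{|A|}}\le\frac{\kappa C_1A'}{\sqrt{|A|}} .$$
Therefore
$$\int_{F\cap I}g\,ds\le\kappa C_1\int_{-\mathfrak a}^{\mathfrak a}\frac{dy}{\sqrt{|y|}}=4\kappa C_1\sqrt{\mathfrak a}.$$
Since also $\int_0^1g\,ds\le\sqrt{\mathfrak e}$, we obtain $\int_Fg\,ds\le\sqrt{\mathfrak e}+8\kappa C_1\sqrt{\mathfrak a}$.

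At the critical point $u_-$ we have $g=0$ and $|A|\le\mathfrak a$. If its action is nonzero, Lemma 4.1 forces $\|v_-\|<R$. Otherwise $\|v_-\|\le k$ by assumption. In both cases $\|v_-\|<R+k$.

So if $\rho(s)>R+k$, there is a last time $s_0<s$ with $\rho(s_0)=R+k$, and $[s_0,s]\subseteq F$. Since $\|\partial_sv\|\le\kappa g$, it follows that $\rho(s)\le R+k+\kappa\int_Fg\,ds\leq\mathfrak v$. ∎

## 5. Maximum principle

It remains to pass from $L^2$ to $L^\infty$. We use two textbook facts. First, $1/(\pi z)$ is a fundamental solution of $\bar\partial=\frac12(\partial_s+i\partial_t)$, and weak solutions of $\bar\partial f=0$ are holomorphic. Second, if a continuous function satisfies the sub-mean inequality on all sufficiently small circles about each point, then it satisfies it on every disc in its domain.

**Lemma 5.1.** *Let $B\ge1$, and let $v:\mathbb R\times S^1\to\mathbb C^n$ be smooth and bounded. Suppose that $\|v(s,\cdot)\|\le\mathfrak v$ for all $s$, and that $|\partial_sv+i\partial_tv|\le B|v|$ wherever $|v|>r$. Then*
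$$\sup|v|\le2r+6\sqrt B\,\mathfrak v .$$

*Proof.* Put $S=\sup|v|$ and regard $v$ as a function of $z=s+it\in\mathbb C$. Fix $z_0$, let $D$ be the open disc of radius $\epsilon=1/(8B)$ about $z_0$, and let $\Omega=\{z\in D:|v(z)|>r\}$. The function
$$\phi(z)=\frac1\pi\int_\Omega\frac{\bar\partial v(\zeta)}{z-\zeta}\,d^2\zeta$$
is continuous, and $f=v-\phi$ is holomorphic on $\Omega$. On $D$ we have
$$|\phi|\le\frac{BS}{2\pi}\int_{|\zeta|<2\epsilon}\frac{d^2\zeta}{|\zeta|}=2\epsilon BS=\frac S4 .$$

Consider the continuous function $\psi=\max\{|f|,\ r+S/4\}$. It is subharmonic on $\Omega$. At each point of $D\setminus\Omega$ it equals $r+S/4$, its least possible value, so the sub-mean inequality holds there too. Hence $\psi$ is subharmonic on $D$. Since $\psi\le|v|+r+S/4$,
$$|v(z_0)|\le\psi(z_0)+\frac S4\le\frac1{\pi\epsilon^2}\int_D|v|+r+\frac S2 .$$
The disc $D$ has diameter $2\epsilon<1$, so $\int_D|v|^2\le2\epsilon\,\mathfrak v^2$. By Cauchy–Schwarz, the mean of $|v|$ over $D$ is at most $\mathfrak v\sqrt{2/(\pi\epsilon)}\le3\sqrt B\,\mathfrak v$. Taking the supremum over $z_0$ gives $S\le3\sqrt B\,\mathfrak v+r+S/2$. ∎

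**Proof of Theorem 1.** Proposition 3.2 gives $|\eta|\le\mathfrak y$. Where $|v|>r$ we have $J=i$, and (2.2) reads
$$\partial_sv+i\partial_tv=-\eta\nabla H_s(v).$$
By (A2) and $r\ge1$, the right side has norm at most $2M\mathfrak y\,|v|$. Proposition 4.2 and Lemma 5.1 with $B=2M\mathfrak y$ now give
$$\sup|v|\le2r+6\sqrt{2M\mathfrak y}\;\mathfrak v .\qquad ∎$$

**Remark 5.2.** Apply Theorem 1 to constant trajectories. It shows that the critical points of $\mathcal A^H$ with $0<|\mathcal A^H|\le\ell$ lie in a compact set, uniformly in $H\in\mathscr H$. By Lemma 2.1, every admissible Hamiltonian therefore satisfies (PO), uniformly under the perturbations (2.3). In the terminology of [PW], every admissible Hamiltonian is tentacular.

## Appendix A. Weaker readings of the conditions

Nothing in this appendix is used above.

**Condition (H2).** In [PW] this condition is introduced as quadratic growth and expressed by the inequality for $D^3\mathsf H$. It is then used throughout in the form of a bounded Hessian. The inequality alone does not bound the Hessian, as a function equal to $|x|^2\log|x|$ at infinity shows. This is why we have kept both parts of (H2). Integrating the inequality twice along rays gives only
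$$|\nabla H(x)|\le M(1+|x|)\log(e+|x|). \tag{A.1}$$
Much of the theorem survives under this weaker bound.

**Proposition A.1.** *Theorem 1 remains true with (A.1) in place of (A2), provided that either $\delta=0$, or each $H_s$ satisfies (A2) on $\{|H_s|<\nu\}$.*

*Proof.* Fix a trajectory and let $S=\sup|v|$. We applied (A2) only at points $v(s,t)$ and their limits. There it holds with $M_S=M\log(e+S)$ in place of $M$.

If $\delta=0$, then (2.4) is void, and the whole proof runs with $M_S$. The explicit constants $\rho_0,\tilde c,1/\varepsilon_0,\mathfrak y,R,C_1,\mathfrak v$ are bounded by polynomials in $M_S$. So $S\le P(\log(e+S))$ for a polynomial $P$ that does not depend on the trajectory. This bounds $S$, and hence $\eta$.

In the second case, Lemma 3.1 holds with its original constants. Indeed, (A2) served there only to keep the loop in $\{|H|<\nu\}$, and for this it suffices to integrate $dH(w)$ up to the first exit time. So Proposition 3.2 is unchanged. The constant $M_S$ enters only in Sections 4 and 5, again polynomially, and we conclude as before. ∎

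We make no claim when $H_s$ varies with $s$ and its gradient grows superlinearly on $\{|H_s|<\nu\}$. Such Hamiltonians do not grow at most quadratically if they satisfy the inequality in (H2), and the proof in [PW] does not apply to them.

**Condition (H3).** It would not be enough to ask that $d\iota_{X^\ddagger}\omega=\omega$ near $\Sigma$. On $\mathbb C^2$, put $I_j=|z_j|^2/2$. Take
$$H=(I_1-5)^2+(I_2-5)^2-1$$
on the set where this expression is at most $1$, and extend it to be at least $1$ elsewhere and equal to $|x|^2$ at infinity. The field $X=\sum_j(I_j-5)\partial_{I_j}$ satisfies $d\iota_X\omega=\omega$ and $dH(X)=2(H+1)$ near $\Sigma$.

The orbits with $(I_1,I_2)=(28/5,\,21/5)$ are closed, with winding numbers $(3,-4)$ and action $2\pi(3I_1-4I_2)=0$. Their iterates are critical points with zero action and unbounded $\eta$. Under this reading, both Theorem 1 and [PW, Lemma 3.1] would be false.
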